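\documentclass[aps,prd,12pt,preprint,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}

\begin{document}

\title{Entanglement and HBAR entropy for complete non--commutative sources, from the horizon to infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how a smeared mass changes the entanglement available outside a black hole, without truncating the source and with exterior scattering included. For densities proportional to $(1+r^2/a^2)^{-\nu}$, we prove that the horizon entanglement at fixed mass and local frequency grows with $a$, at every proper distance and up to extremality, if and only if $\nu\geq2$. The Lorentzian source is exactly the threshold. The Bardeen, Hayward, and Gaussian sources obey the same ordering. Propagation to infinity reverses it at low frequency. We obtain the negativity $\mathcal N_\infty$ of the delivered Bell state as an exact series and bound the spherical greybody factor from both sides. It follows that $\mathcal N_\infty\simeq A\omega^2/(2\pi)$, where $A$ is the horizon area. For Lorentzian smearing, $\mathcal N_\infty$ decreases strictly with $\Theta$ at sufficiently low fixed frequency, and the loss begins at order $\sqrt\Theta$, one order before the gain at the horizon. Relative to Schwarzschild, the delivered negativity tends to $\mathcal C_+^2$, where $\mathcal C_+$ is the mass fraction inside the horizon. The same fraction enters the entropy of horizon brightened acceleration radiation (HBAR), for which we replace the near equilibrium area relation by two optimal bounds valid throughout the relaxation.
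\end{abstract}

\maketitle

\section{Introduction}

An outgoing mode passes through two stages before it reaches a distant observer. At the horizon it mixes with an interior partner, with a strength set by the surface gravity $\kappa$~\cite{Hawking1975,Unruh1976}. It then meets the exterior potential, whose transmission at low frequency is set by the horizon area~\cite{UnruhAbs,Page1976,DGM1997}. A deformation that cools the horizon and also shrinks it acts on these stages in opposite directions.

Smeared sources provide such a deformation. Nicolini, Smailagic, and Spallucci modeled a minimal length by a Gaussian density~\cite{Nicolini2006}. The Lorentzian alternative has an $r^{-4}$ tail and is usually reduced to its first exterior correction, which has the Reissner--Nordstr\"om form~\cite{Anacleto2020}. Visser showed that positive energy density bounds the temperature at fixed horizon radius~\cite{Visser1992}. A comparison at fixed total mass is more delicate, since the horizon radius changes as well.

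Fuentes-Schuller and Mann found that acceleration degrades a bosonic Bell state~\cite{Fuentes2005}, and Mart\'in-Mart\'inez, Garay, and Le\'on carried the calculation to Schwarzschild~\cite{MartinMartinez2010}. Luongo, Mancini, and Tomasi compared regular and charged black holes numerically in a local Rindler patch, away from extremality~\cite{Luongo2026}. Br\'adler and Adami described a partially reflecting black hole as a Gaussian channel~\cite{Bradler2015}. Brady, Agullo, and Kranas studied how backscattering and noise affect the entanglement of Hawking pairs~\cite{Brady2022}. Rigorous lower bounds on the transmission go back to Boonserm and Visser~\cite{Boonserm2008}, and a recent optimization recovers the horizon area at low frequency~\cite{Optimality2026}.

Freely falling atoms probe the same modes through horizon brightened acceleration radiation (HBAR), whose entropy rate is proportional to the radiative area loss near equilibrium~\cite{Scully2018,Azizi2021}. Masood obtained the first finite gap correction to detailed balance, including the scattering potential~\cite{Masood}. Pantig \textit{et al.} gave an exact entropy balance with an error estimate for idealized outgoing modes~\cite{Pantig2026}.

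The closest work is that of Ara\'ujo Filho \textit{et al.}~\cite{Source}. For the truncated Lorentzian lapse, they showed that smearing increases the negativity, mutual information, and fidelity of the horizon resource at fixed Killing frequency, and at fixed local frequency and proper distance. In both cases the gain begins at order $\Theta$. They also found the source factor in the HBAR area relation. Their proof at fixed distance uses the elementary parametrization of the truncated metric, and their channel stops before the potential barrier. Which sources have this ordering, and does it survive the passage to infinity?

In this work, we answer the first question with an exact formula for the variation of the local temperature at fixed proper distance, valid for any mass profile. Its sign follows from a convexity condition, which we prove for the complete Lorentzian, Bardeen, Hayward, and Gaussian sources. Among the densities $(1+r^2/a^2)^{-\nu}$, the ordering holds exactly when $\nu\geq2$. For the second question, we prove that all three measures have the opposite ordering at infinity for spherical waves of low frequency. The main estimates are an upper bound on the greybody factor and a uniform bound on its derivative with respect to the smearing length.

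Finally, we show that the loss of delivered entanglement and the HBAR area coefficient are fixed by the same mass fraction, and we bound the HBAR entropy rate from both sides at all times.

\section{Complete sources and the exterior geometry}\label{sec:geometry}

\subsection{Enclosed mass and the horizon function}

We set $G=c=\hbar=k_B=1$ and consider
\begin{equation}
\dd s^2=-f\,\dd t^2+\frac{\dd r^2}{f}+r^2\dd\Omega_2^2,\qquad f=1-\frac{2MF(x)}{r},\qquad x=\frac ra .
\label{eq:metric}
\end{equation}
The enclosed mass fraction $F$ is smooth, with $F'\propto x^2\rho>0$ and $F(\infty)=1$. Our main examples are
\begin{equation}
\rho_\nu\propto(1+x^2)^{-\nu}\quad\left(\tfrac32<\nu<\infty\right),\qquad \rho_\infty\propto\e^{-x^2}.
\label{eq:family}
\end{equation}
The value $\nu=5/2$ gives the Bardeen metric. The value $\nu=2$ gives the complete Lorentzian source,
\begin{equation}
F=\frac2\pi\left(\arctan x-\frac{x}{1+x^2}\right),\qquad a=\sqrt{\pi\Theta},\qquad \ell\equiv\frac{4a}{\pi}.
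\label{eq:lorentzian}
\end{equation}
The truncated model of Ref.~\cite{Source} is $F=1-\ell/r$.

It is convenient to introduce
\begin{equation}
\mu=\frac xF,\qquad w=\frac{xF'}F,\qquad c=\frac{\mu\mu''}{\mu'^2}.
\end{equation}
Primes on profile functions denote $\dd/\dd x$, and primes on $f$ and on radial modes denote $\dd/\dd r$. A subscript $+$ marks a value at the outer horizon. The outer branch is the maximal interval $x>x_e$ on which $\mu'=(1-w)/F$ is positive. It describes nonextremal black holes with $0<a<a_e=2M/\mu(x_e)$. On this branch,
\begin{equation}
\mu_+=\frac{2M}a,\qquad f=1-\frac{\mu_+}\mu,\qquad 4M\kappa=\mu'_+,\qquad 2\kappa r_+=1-w_+ .
\label{eq:horizon}
\end{equation}
Let $\D=a\,\partial_a$ at fixed $M$. Since $\D\ln\mu_+=-1$ and $c=\dd\ln\mu'/\dd\ln\mu$, we have
\begin{equation}
\D\ln\kappa=-c_+,\qquad \D\ln r_+=-\frac{w_+}{1-w_+}<0 .
\label{eq:variations}
\end{equation}
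The mass fraction $\mathcal C_+\equiv F(x_+)=r_+/(2M)$ therefore decreases with $a$ for every source. The temperature decreases where $\mu$ is convex.

\subsection{A convexity condition on the source}

The condition used below is
\begin{equation}
\mu''>0,\qquad \mu'''\leq0\qquad\text{on the outer branch}.
\label{eq:shape}
\end{equation}
It holds for the truncated model, where $\mu=x+1+1/(x-1)$ with $x=r/\ell$. It also holds for the Hayward profile $F=x^3/(1+x^3)$~\cite{Hayward2006}, where $\mu=x+x^{-2}$.

For a general density, let $k=-x\rho'/\rho$, so that $xw'=w(3-k-w)$. Define
\begin{equation}
P=k-4+2w,\qquad Q=xk'+\tfrac12(k-2)(k-4),\qquad R=\tfrac32P(P+2)-Q .
\end{equation}
Differentiating $P$ and $\mu'=(1-w)/F$ gives
\begin{equation}
xP'=Q-\tfrac12P(P+2),\qquad x\mu''=\frac{wP}F,\qquad x^2\mu'''=-\frac{wR}F .
\label{eq:riccati}
\end{equation}
Condition~\eqref{eq:shape} is thus equivalent to $P>0$ and $R\geq0$.

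For the complete Lorentzian source, write $y=1/(1+x^2)$. Then $k=4-4y$, $Q=4y$, and
\begin{equation}
P=4y\,\frac{x-\arctan x}{\arctan x-xy}.
\end{equation}
The numerator and denominator vanish at $x=0$ and have derivatives $x^2y$ and $2x^2y^2$. Their ratio exceeds $1/2$. Hence $P>2y$ and $R>3P-4y>0$, which proves Eq.~\eqref{eq:shape}. Appendix~\ref{app:family} proves it for all $2\leq\nu\leq\infty$.

\section{Accessible entanglement at fixed proper distance}\label{sec:proper}

\subsection{Horizon channel and local thermal length}

We use the same resource as Ref.~\cite{Source}. Alice keeps a qubit of the state $\ket\Psi=(\ket{0,0}+\ket{1,1})/\sqrt2$. The second mode is a narrow outgoing packet of a massless scalar field, regular across the future horizon~\cite{Bruschi2010}. Discarding the interior partner applies the quantum limited amplifier $\mathcal A_q$ of gain $1/(1-q)$, where
\begin{equation}
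q=\e^{-X},\qquad X=\frac{2\pi\omega}\kappa=2\pi\omega_{\rm loc}L,\qquad L=\frac{\sqrt f}\kappa .
\label{eq:q}
\end{equation}
Here $\omega_{\rm loc}=\omega/\sqrt f$, and $1/(2\pi L)$ is the Tolman temperature.

Gains multiply under composition, so $\mathcal A_{q_1}$ is $\mathcal A_{q_2}$ followed by another amplifier whenever $q_1>q_2$. For any input state, lowering $q$ cannot lower an entanglement monotone or the mutual information. For $\ket\Psi$, the negativity and mutual information are nonconstant analytic functions of $q\in(0,1)$, so their monotonicity is strict. The fidelity $(\sqrt{1-q}+1-q)^2/4$ is also strictly monotone~\cite{Source}. It remains to find the sign of $\D L$ at fixed proper distance $\varrho=\int_{r_+}^r\dd r/\sqrt f$.

\subsection{Exact variation and its sign}

Let $z=\mu/\mu_+=1/(1-\kappa^2L^2)$, which increases from $1$ at the horizon. Equation~\eqref{eq:horizon} gives
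\begin{equation}
g\equiv\frac{\dd L}{\dd\varrho}=\frac{f'}{2\kappa}=\frac{\mu'}{z^2\mu'_+}>0,\qquad \varrho=\int_0^L\frac{\dd L'}{g}.
\label{eq:g}
\end{equation}
We first vary $a$ at fixed $L$. From Eq.~\eqref{eq:variations},
\begin{equation}
\D\ln z=-2(z-1)c_+,\qquad \D\ln\mu=-1-2(z-1)c_+ .
\end{equation}
Since $\D\ln g=c\,\D\ln\mu-2\D\ln z+c_+$, we find
\begin{equation}
\D\ln g\big|_L=\mathcal W\equiv(4z-3)c_+-c\,[1+2(z-1)c_+].
\label{eq:W}
\end{equation}
The second relation in Eq.~\eqref{eq:g} gives $\D\varrho|_L=-\int_0^\varrho\mathcal W\,\dd\varrho'$. Passing to fixed $\varrho$ yields, for any profile,
\begin{equation}
\D L\big|_\varrho=g(\varrho)\int_0^\varrho\mathcal W\,\dd\varrho' .
\label{eq:exactvariation}
\end{equation}

Now impose Eq.~\eqref{eq:shape}. The function $\mu/c=\mu'^2/\mu''$ obeys
\begin{equation}
\frac{\dd}{\dd\mu}\frac\mu c=2-\frac{\mu'\mu'''}{\mu''^2}\geq2 .
\end{equation}
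Integration from the horizon gives $z/c\geq1/c_++2(z-1)$, or $c\,[1+2(z-1)c_+]\leq zc_+$. Thus $\mathcal W\geq3c_+(z-1)$, and
\begin{equation}
\D L\big|_\varrho\geq3c_+\,g(\varrho)\int_0^\varrho(z-1)\,\dd\varrho'>0\qquad(0<\varrho<\infty,\quad0<a<a_e).
\label{eq:main1}
\end{equation}
This is our first main result. For every source satisfying Eq.~\eqref{eq:shape}, the three measures of the horizon resource increase strictly with $a$ at fixed $M$, $\omega_{\rm loc}$, and $\varrho$. The statement covers every proper distance and the whole nonextremal family. At fixed Killing frequency, the same ordering follows from $\D\ln\kappa=-c_+<0$.

\subsection{The Lorentzian tail as the threshold}

For finite $\nu$, the slope $w$ decays as $x^{3-2\nu}$ and $P\to2\nu-4$. At $\nu=2$, we have instead $P\simeq2w\simeq2\ell/r$. Since $c=wP/(1-w)^2$, its large radius behavior is
\begin{equation}
c\simeq(2\nu-4)\,w\quad(\nu\neq2),\qquad c\simeq\frac{2\ell^2}{r^2}\quad(\nu=2).
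\end{equation}
Set $p=2\nu-3$ in the first case and $p=2$ in the second. As $a\to0$, we have $c_+\to0$ and $c/c_+\to z^{-p}$ uniformly for bounded $z$. Equation~\eqref{eq:exactvariation} becomes
\begin{equation}
\D L\big|_\varrho=c_+\,g\int_0^\varrho\left[4z-3-z^{-p}+o(1)\right]\dd\varrho' .
\label{eq:tail}
\end{equation}
The integral has a positive limit. For $3/2<\nu<2$, the prefactor $c_+$ is negative, so a small smearing reduces the entanglement at any given proper distance. Together with Appendix~\ref{app:family}, this shows that the ordering in Eq.~\eqref{eq:main1} holds within the family~\eqref{eq:family} if and only if $\nu\geq2$.

The same formula explains the cancellation found in Ref.~\cite{Source}. A tail with $\nu\neq2$ changes $L$ at order $a^{2\nu-3}$ at every distance. The coefficient passes through zero at $\nu=2$, leaving a term of order $a^2$. In that case the Schwarzschild measure $\dd\varrho=2M\sqrt{z/(z-1)}\,\dd z$ makes the integral equal to $4M(z^2-1)\sqrt{1-1/z}$. Hence
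\begin{equation}
\frac{L}{L_{\rm S}}-1\simeq\frac{\ell^2}{4M^2}\left(1-\frac1{z^2}\right),
\end{equation}
where ${\rm S}$ denotes Schwarzschild of the same mass. This agrees with the coefficient obtained there for the truncated lapse.

\section{Scalar modes and transmission to infinity}\label{sec:modes}

\subsection{An exact representation of the greybody factor}

With $\dd r_*=\dd r/f$, a spherical mode $\e^{-i\omega t}\phi(r)$ obeys
\begin{equation}
\partial_{r_*}\!\left(r^2\partial_{r_*}\phi\right)+\omega^2r^2\phi=0 .
\label{eq:radial}
\end{equation}
Write the ingoing solution as $\phi=\e^{-i\omega r_*}h$, with $h$ regular and $h(r_+)=1$. In terms of $J=r^2fh'$, the equation reads
\begin{equation}
h'=\frac{J}{r^2f},\qquad J'=\frac{2i\omega}fJ+2i\omega rh,\qquad J(r_+)=0 .
\label{eq:system}
\end{equation}
At infinity, $r\phi\to C_{\rm in}\e^{-i\omega r_*}+C_{\rm out}\e^{i\omega r_*}$, and the greybody factor is $\Gamma=r_+^2/|C_{\rm in}|^2$. The combination
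\begin{equation}
\e^{i\omega r_*}(\partial_{r_*}-i\omega)(r\phi)=\frac Jr+fh-2i\omega rh
\end{equation}
equals $-2i\omega r_+$ at the horizon and tends to $K\equiv-2i\omega C_{\rm in}$. By Eq.~\eqref{eq:system}, its derivative is $f'h$. Therefore
\begin{equation}
\Gamma=\frac{4\omega^2r_+^2}{|K|^2},\qquad K=-2i\omega r_++\int_{r_+}^\infty f'h\,\dd r .
\label{eq:K}
\end{equation}
The weight $f'\dd r$ is positive and has unit integral.

\subsection{Bounds from both sides}

For any real solution $\varphi$ of Eq.~\eqref{eq:radial},
\begin{equation}
\partial_{r_*}\!\left[\varphi^2+\frac{(\partial_{r_*}\varphi)^2}{\omega^2}\right]=-\frac{4f}{r\omega^2}(\partial_{r_*}\varphi)^2\leq0 .
\label{eq:energy}
\end{equation}
For $\varphi={\rm Re}(\e^{i\theta}\phi)$, the bracket tends to one at the horizon for every $\theta$. It follows that $|h|\leq1$, and so $|K|\leq1+2\omega r_+$.

The opposite bound requires control of $h-1$. Integrating the equation for $J$ with the factor $\e^{-2i\omega r_*}$ gives $|J|\leq\omega(r^2-r_+^2)$. Convexity of $\mu$ gives $z-1\geq2\kappa(r-r_+)$. Using $2\kappa r_+\leq1$, we obtain
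\begin{equation}
\frac1f=1+\frac1{z-1}\leq\frac{r}{2\kappa r_+(r-r_+)},\qquad |h'|\leq\frac{\omega(r+r_+)}{2\kappa r_+r}\leq\frac{\omega}{\kappa r_+}.
\label{eq:hprime}
\end{equation}
Thus $|h-1|\leq\min\{\omega(r-r_+)/(\kappa r_+),2\}$. An integration by parts and $1-f\leq2M/r$ give
\begin{equation}
\int_{r_+}^\infty f'|h-1|\,\dd r\leq\frac{\omega}{\kappa r_+}\int_{r_+}^{r_+(1+2\kappa/\omega)}(1-f)\,\dd r\leq\varepsilon\equiv\frac{2M\omega}{\kappa r_+}\ln\!\left(1+\frac{2\kappa}\omega\right).
\label{eq:eps}
\end{equation}
Hence ${\rm Re}\,K\geq1-\varepsilon$, and
\begin{equation}
\frac{4\omega^2r_+^2}{(1+2\omega r_+)^2}\leq\Gamma\leq\frac{4\omega^2r_+^2}{(1-\varepsilon)^2},
\label{eq:greybounds}
\end{equation}
where the upper bound requires $\varepsilon<1$. Both sides tend to the known law $\Gamma\simeq A\omega^2/\pi$~\cite{DGM1997}. The lower bound of Ref.~\cite{Optimality2026} is sharper at small $\omega$. To order two geometries at a given frequency, however, one also needs the upper bound.

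\section{Entanglement, mutual information, and fidelity at infinity}\label{sec:infinity}

\subsection{Reduced density operator}

Bob now collects the spherical packet at infinity. We take the Unruh state, so the incoming mode is empty, and a packet narrow enough that $q$ and $\Gamma$ are constant across it. Bob compensates the transmission phase. The barrier then acts as a pure loss channel of transmissivity $\Gamma$ after $\mathcal A_q$, as in the Gaussian descriptions of Refs.~\cite{Bradler2015,Brady2022}. The total gain and the occupation produced from the vacuum are
\begin{equation}
G=\frac\Gamma{1-q},\qquad N=qG=\frac{\Gamma}{\e^X-1}.
\end{equation}

These two numbers determine a phase insensitive Gaussian channel~\cite{Caruso2006}. The same values result from a loss $\eta$ followed by $\mathcal A_{\hat q}$, with
\begin{equation}
\hat d=\frac1{1+N},\qquad \hat q=1-\hat d,\qquad \eta=\hat dG .
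\end{equation}
Here $\eta\leq1$ because $G-N=\Gamma$. The loss keeps Bob within the span of $\ket0$ and $\ket1$. On that span, the amplifier sends $\ket0\bra0$, $\ket0\bra1$, and $\ket1\bra1$ to $\sum_n\hat q^n$ times $\hat d\ket n\bra n$, $\hat d^{3/2}\sqrt{n+1}\ket n\bra{n+1}$, and $\hat d^2(n+1)\ket{n+1}\bra{n+1}$, respectively. The state shared with Alice is therefore
\begin{equation}
\begin{aligned}
\rho_{AB}&=\frac{\hat d}2\sum_{n=0}^\infty\hat q^n\Big[\ket{v_n}\bra{v_n}+(1-\eta)\ket{1,n}\bra{1,n}\Big],\\
\ket{v_n}&=\ket{0,n}+\sqrt{\eta\hat d(n+1)}\,\ket{1,n+1}.
\end{aligned}
\label{eq:rho}
\end{equation}

\subsection{Partial transpose and negativity}

Apart from one positive diagonal entry, the partial transpose consists of the blocks
\begin{equation}
\frac{\hat d\hat q^n}2\begin{pmatrix}\hat q&\sqrt{\eta\hat d(n+1)}\\ \sqrt{\eta\hat d(n+1)}&1-\eta+n\hat d/q\end{pmatrix}
\end{equation}
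in the basis $\{\ket{0,n+1},\ket{1,n}\}$, where we used $\eta/\hat q=1/q$. The displayed matrix has determinant $\hat q-\eta=-\hat d\Gamma$ and trace $t_n=1-\hat d\Gamma+n\hat d/q$. Each block has one negative eigenvalue, and the sum of their magnitudes is
\begin{equation}
\mathcal N_\infty=\Gamma\hat d^2\sum_{n=0}^\infty\frac{\hat q^n}{t_n+\sqrt{t_n^2+4\hat d\Gamma}} .
\label{eq:negativity}
\end{equation}
At $\Gamma=1$ this is the horizon series of Refs.~\cite{Fuentes2005,Source}. The denominator equals $2$ at $n=0$ and increases with $n$. Keeping the first term, or replacing every denominator by $2$, gives
\begin{equation}
\frac{\Gamma}{2(1+N)^2}\leq\mathcal N_\infty\leq\frac{\Gamma}{2(1+N)}
\label{eq:negbounds}
\end{equation}
at all frequencies. The temperature enters these bounds only through $N\leq\Gamma/X$, which vanishes as $\omega\to0$. Equation~\eqref{eq:greybounds} then yields
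\begin{equation}
\mathcal N_\infty=\frac{A\omega^2}{2\pi}\left[1+O\!\left(M\omega\ln\frac1{M\omega}\right)\right]
\label{eq:arealaw}
\end{equation}
for each fixed geometry. Although the horizon gain diverges in this limit, $\kappa$ drops out of the leading term.

\subsection{Mutual information and fidelity}

At low frequency, $q\to1$ and $G\simeq2\omega\kappa r_+^2/\pi\to0$. The state in Eq.~\eqref{eq:rho} is block diagonal on $\ket{1,0}$ and the pairs $\{\ket{0,n},\ket{1,n+1}\}$. The vector $\ket{1,0}$ and the pair $n=0$ each supply an eigenvalue $1/2+O(G)$. The pairs $n=0$ and $n=1$ each supply an eigenvalue $N/2+O(G^2)$. The remaining eigenvalues have total weight $O(G^2)$ and decay geometrically. Thus $S_{AB}=1+N\log_2(1/G)+O(G)$.

Bob's marginal is diagonal, with one particle probability $N+G/2+O(G^2)$ and weight $O(G^2)$ above it. Its entropy is $(N+G/2)\log_2(1/G)+O(G)$, while $S_A=1$. The mutual information and the overlap with $\ket\Psi$ are
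\begin{equation}
\begin{aligned}
I_\infty&=\frac G2\log_2\frac1G+O(G),\\
F_{e,\infty}&=\frac{\hat d}4\left[(1+\hat d\sqrt G)^2+(1-\eta)\hat q\right]=\frac14+\frac{\sqrt G}2+O(G).
\end{aligned}
\label{eq:IF}
\end{equation}

\subsection{Reversal of the ordering}

Equations~\eqref{eq:arealaw} and \eqref{eq:IF} give our second main result. For any source satisfying Eq.~\eqref{eq:shape} and any $0<a<a_e$, the limits as $\omega\to0$ are
\begin{equation}
\frac{\mathcal N_\infty}{\mathcal N_\infty^{\rm S}}\to\mathcal C_+^2,\qquad \frac{I_\infty}{I_\infty^{\rm S}}\to4M\kappa\,\mathcal C_+^2,\qquad \frac{F_{e,\infty}-\frac14}{F_{e,\infty}^{\rm S}-\frac14}\to\sqrt{4M\kappa}\;\mathcal C_+ .
\label{eq:main2}
\end{equation}
By Eq.~\eqref{eq:variations}, all three limits decrease strictly with $a$. Of two black holes with the same mass and profile, the more smeared one has the better horizon resource but delivers the worse one at sufficiently low frequency.

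These limits alone do not identify the first smearing correction at a fixed nonzero frequency. For the complete Lorentzian source, choose any $\ell_1<\ell_e=4a_e/\pi$. Appendix~\ref{app:derivative} proves that
\begin{equation}
\partial_\ell\ln\mathcal N_\infty=2\,\partial_\ell\ln r_++O(\omega)\qquad\text{uniformly on }0\leq\ell\leq\ell_1 .
\label{eq:derivative}
\end{equation}
The first term is continuous and negative on this closed interval. At $\ell=0$ it equals $-1/M$, since $w\simeq\ell/r$. There is therefore a frequency $\omega_0>0$, depending on $M$ and $\ell_1$, such that $\mathcal N_\infty$ decreases strictly on $[0,\ell_1]$ for every $0<\omega<\omega_0$. At each such frequency,
\begin{equation}
\frac{\mathcal N_\infty}{\mathcal N_\infty^{\rm S}}=1-\frac4M\sqrt{\frac\Theta\pi}\,\big[1+O(M\omega)\big]+o(\sqrt\Theta).
\label{eq:sqrttheta}
\end{equation}
The loss at infinity appears one order earlier than the gain at the horizon.

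\section{Acceleration radiation and the area correspondence}\label{sec:hbar}

\subsection{Emission into the exact outgoing modes}

Consider a radially falling atom of gap $\Omega$, coupled to the field in the Boulware vacuum with strength $\lambda$. The switching function is smooth, vanishes far from the black hole, and equals one at the horizon. The normalized mode that is purely outgoing at the horizon and has unit outgoing amplitude at infinity is the time reverse of the ingoing solution. Up to a phase, it is
\begin{equation}
\Phi_{\omega jm}=\sqrt{\frac{\Gamma_j}{4\pi\omega}}\;\frac{Y_{jm}}{r_+}\,\e^{-i\omega(t-r_*)}\,\overline{h_j(r)},\qquad h_j(r_+)=1,
\end{equation}
where $h_j$ is regular, $h_0=h$, and $\Gamma_0=\Gamma$.

Let $\sigma$ be the proper time remaining before horizon crossing. Along the geodesic, $t-r_*$ equals $-\kappa^{-1}\ln\sigma$ plus a smooth function~\cite{Scully2018,Source}. The emission and absorption amplitudes are thus integrals of $\sigma^{\mp i\omega/\kappa}\e^{-i\Omega\sigma}$ against smooth functions $\chi$ of compact support in $[0,\infty)$. The standard endpoint expansion~\cite{Erdelyi} gives
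\begin{equation}
\left|\int_0^\infty\sigma^{\mp i\omega/\kappa}\e^{-i\Omega\sigma}\chi(\sigma)\,\dd\sigma\right|^2=\frac{|\chi(0)|^2}{\Omega^2}\,\frac{X}{|\e^{\pm X}-1|}+O(\Omega^{-3}).
\end{equation}
Summing over $m$ at fixed $\omega$ and $j$, we obtain at leading order in $1/\Omega$
\begin{equation}
\frac{\dd P_{{\rm em},j}}{\dd\omega}=\frac{\lambda^2(2j+1)\Gamma_j}{16\pi^2r_+^2\,\omega\,\Omega^2}\,\frac X{\e^X-1},\qquad \frac{P_{{\rm em},j}}{P_{{\rm abs},j}}=\e^{-X}.
\label{eq:emission}
\end{equation}
The barrier cancels from the ratio, in agreement with Ref.~\cite{Masood}. For $j=0$, Eq.~\eqref{eq:K} shows that the area in $\Gamma$ also cancels the mode normalization. The soft spectrum is $\lambda^2\omega/(4\pi^2\Omega^2)$ for every mass and smearing length. In contrast with the delivered entanglement, its leading term carries no information about the source.

\subsection{Entropy bounds during the relaxation}

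Take finitely many independent modes, initially empty, on a fixed background. Random atomic injection with the ratio in Eq.~\eqref{eq:emission} keeps each mode geometric, with occupation~\cite{Source}
\begin{equation}
\bar n_i=\frac{1-\e^{-\gamma_it}}{\e^{X_i}-1}.
\end{equation}
Here $\gamma_i>0$ is the absorption rate minus the emission rate. The entropy of the mode changes at the rate
\begin{equation}
\dot S_i=\dot{\bar n}_i\ln\!\left(1+\frac1{\bar n_i}\right)=\dot{\bar n}_i\left[X_i+\ln\!\left(1+\frac{1-\e^{-X_i}}{\e^{\gamma_it}-1}\right)\right].
\end{equation}
The last logarithm lies between $0$ and $X_i/(\e^{\gamma_it}-1)$.

At fixed $a$, Eq.~\eqref{eq:horizon} gives $\dd M=2M\kappa\,\dd r_+$. This is the relation $T_H\,\dd(A/4)=\mathcal C_+\dd M$ of Refs.~\cite{MaZhao2014,Source}, with $T_H=\kappa/(2\pi)$. Assigning the radiated energy to mass loss defines the area loss $\dot A_p=4\mathcal C_+\sum_iX_i\dot{\bar n}_i$. With $\gamma=\min_i\gamma_i$, the sum over modes gives
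\begin{equation}
\frac{\dot A_p}{4\mathcal C_+}<\dot S_{\rm HBAR}<\frac{\dot A_p}{4\mathcal C_+}\,\frac1{1-\e^{-\gamma t}}\qquad(t>0).
\label{eq:entropybounds}
\end{equation}
The lower bound is an instance of Spohn's inequality~\cite{Spohn1978}. A single mode approaches it as $X\to\infty$ and approaches the upper bound as $X\to0$. Neither bound can therefore be improved uniformly in frequency. By Eq.~\eqref{eq:main2}, the common late time coefficient is
\begin{equation}
\lim_{t\to\infty}\frac{\dot S_{\rm HBAR}}{\dot A_p}=\frac1{4\mathcal C_+}=\frac14\lim_{\omega\to0}\sqrt{\frac{\mathcal N_\infty^{\rm S}}{\mathcal N_\infty}} .
\end{equation}

\section{Parameter dependence and range of validity}

Table~\ref{tab:orders} collects the first corrections for the complete Lorentzian source.

\begin{table}[htbp]\centering\small
\begin{tabular}{llc}\toprule
Quantity & Comparison at fixed $M$ & Relative change\\ \midrule
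$X$ & fixed $\omega$ & $\ell^2/(4M^2)$\\
$X$ & fixed $\omega_{\rm loc}$ and $\varrho$ & $(1-z^{-2})\,\ell^2/(4M^2)$\\
$\mathcal N_\infty$ and $I_\infty$ & $\omega\to0$ & $-\ell/M$\\
$F_{e,\infty}-1/4$ & $\omega\to0$ & $-\ell/(2M)$\\
$\dot S_{\rm HBAR}/\dot A_p$ & $t\to\infty$ & $\ell/(2M)$\\ \bottomrule
\end{tabular}
\caption{Leading relative changes from Schwarzschild. An increase of $X$ improves the horizon resource.}\label{tab:orders}
\end{table}

The bounds can be evaluated by hand from the horizon data in Ref.~\cite{Source}. At $\ell/M=0.4$, the complete source has $r_+=1.472569M$ and $M\kappa=0.224946$, so $\mathcal C_+^2\simeq0.542$. For all $M\omega\leq0.005$, Eq.~\eqref{eq:eps} gives $\varepsilon<0.137$. In the same range, Schwarzschild has $\varepsilon<0.093$ and $N<0.004$. Equations~\eqref{eq:greybounds} and \eqref{eq:negbounds} then give
\begin{equation}
\mathcal N_\infty<5.83\,(M\omega)^2,\qquad \mathcal N_\infty^{\rm S}>7.62\,(M\omega)^2 .
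\end{equation}
Smearing removes at least $23\%$ of the delivered negativity throughout this band.

The extremal data of Ref.~\cite{Source} give $\ell_e/M\simeq0.576$. Equation~\eqref{eq:main1} thus includes black holes beyond $\ell/M=1/2$, where the truncated lapse has no horizon. Toward extremality, $\mathcal C_+$ falls to about $0.413$ and the first limit in Eq.~\eqref{eq:main2} falls to about $0.170$.

Condition~\eqref{eq:shape} is sufficient for a general profile, and we have shown necessity only within the family~\eqref{eq:family}. The reversal is proved for $j=0$ at low frequency, with estimates that are not uniform at extremality. They do not decide the ordering at $M\omega=0.05$, the frequency used in the examples of Ref.~\cite{Source}.

\section{Conclusion}

We derived the exact response of the local temperature to a change of smearing length at fixed mass and proper distance. A convexity condition on $x/F(x)$ fixed its sign. This extended the entanglement gain of the truncated Lorentzian model to complete sources, up to extremality, and identified the $r^{-4}$ tail as the threshold within the power law family.

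Including the barrier changed the conclusion for a distant observer. At low frequency the delivered negativity was proportional to the horizon area, and all three measures decreased with smearing. For the Lorentzian source, the decrease of the negativity began at order $\sqrt\Theta$ at fixed small frequency.

Finally, the mass fraction that governed this loss also fixed the HBAR area coefficient. Two optimal bounds controlled the approach of the entropy rate to that coefficient from the initial vacuum.

\appendix

\section{Convexity for $2\leq\nu\leq\infty$}\label{app:family}

The densities in Eq.~\eqref{eq:family} obey $xk'=2k-k^2/\nu$, with $0<xk'\leq2k$. Setting $\alpha=1-2/\nu\geq0$, we have
\begin{equation}
Q=xk'+\tfrac12(k-2)(k-4)=4-k+\tfrac12\alpha k^2,\qquad xQ'=(\alpha k-1)\,xk' .
\label{eq:Qforms}
\end{equation}
The first form shows that $Q>0$ for $k\geq4$, and the second shows it for $k<4$. As $x\to0$, we have $k\to0$ and $w\to3$, so $P\to2$ and $R\to8$.

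At a first zero of $P$, its derivative would be nonpositive. Equation~\eqref{eq:riccati} instead gives $xP'=Q>0$ there. Hence $P>0$ for all $x$.

Suppose that $R$ has a first zero. At that point $Q=\frac32P(P+2)$ and $xP'=2Q/3$, so
\begin{equation}
xR'=2(P+1)Q-xQ' .
\end{equation}
If $\alpha k\leq1$, the right side is positive. Otherwise, we use $xk'\leq2k$ and $Q\geq\frac12(k-2)(k-4)\geq2k-\frac{17}2$ to obtain
\begin{equation}
xQ'\leq2\alpha k^2-2k=4Q-16+2k\leq5Q-\tfrac{15}2 .
\end{equation}
It follows that
\begin{equation}
xR'\geq(2P-3)Q+\tfrac{15}2=\tfrac32\big[5-P(3-2P)(P+2)\big].
\end{equation}
The bracket is positive for $P\geq3/2$. For $0<P<3/2$, the subtracted product is below $\frac98\cdot\frac72<5$. In every case $R'>0$, which is impossible at a first zero. Thus $R>0$, and Eq.~\eqref{eq:shape} holds for all $x>0$.

\section{Uniform derivative with respect to the smearing length}\label{app:derivative}

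Set $M=1$ and take $0<\omega\leq1/4$. In this appendix a dot denotes $\partial_\ell$ at fixed $\omega$ and fixed $\xi=r-r_+$. The constants $C$ depend only on $\ell_1$.

The Lorentzian lapse is
\begin{equation}
f=1-\frac2r+\frac4{\pi r}\left[\arctan\frac ar+\frac{ar}{r^2+a^2}\right].
\end{equation}
It is analytic in $(1/r,\ell)$, including $1/r=0$ and $\ell=0$. The root $r_+$ is simple on $[0,\ell_1]$, so $\dot r_+$ is bounded and $\kappa$ is bounded away from zero. Moreover, $\dot f$ vanishes at $\xi=0$. These facts and Eq.~\eqref{eq:hprime} give
\begin{equation}
|\dot f|\leq\frac{Cf}{r^2},\qquad |\dot f'|\leq\frac C{r^3},\qquad 0<f'\leq\frac C{r^2},\qquad f\geq\frac{\xi}{Cr},\qquad |h'|\leq C\omega .
\end{equation}

The regular solution depends smoothly on $\ell$. The pair $(\dot h,\dot J)$ vanishes at $\xi=0$ and solves Eq.~\eqref{eq:system} with the additional sources
\begin{equation}
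s_1=-h'\left(\frac{2\dot r_+}r+\frac{\dot f}f\right),\qquad s_2=2i\omega\left(\dot r_+h-r^2h'\frac{\dot f}f\right)
\end{equation}
in its first and second equations. They obey $|s_1|\leq C\omega/r$ and $|s_2|\leq C\omega$.

Let $m(r)$ be the maximum of $|\dot h|$ on $[r_+,r]$. Integrating the second equation as in Sec.~\ref{sec:modes} gives
\begin{equation}
|\dot J|\leq\omega(r^2-r_+^2)\,m+C\omega\xi,\qquad |\dot h'|\leq C\omega m+\frac{C\omega}r .
\end{equation}
For $r\leq1/\omega$, Gronwall's inequality yields $m\leq C\omega\ln(r/r_+)$.

For larger radii, use the norm
\begin{equation}
\|(h,J)\|^2=|h|^2+\left|\frac J{\omega r^2}-ih\right|^2=|\phi|^2+\frac{|\partial_{r_*}\phi|^2}{\omega^2}.
\end{equation}
By Eq.~\eqref{eq:energy}, applied to the real and imaginary parts, it does not increase along homogeneous solutions. At $r=1/\omega\geq2r_+$, the preceding estimates bound $\|(\dot h,\dot J)\|$ by $C\omega\ln(r/r_+)$. Beyond that radius the sources have norm at most $C(\omega/r+1/r^2)\leq2C\omega/r$. Variation of constants therefore gives $|\dot h|\leq C\omega\ln(r/r_+)$ throughout the exterior.

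We may now differentiate Eq.~\eqref{eq:K} under the integral. Since $\int_0^\infty\dot f'\,\dd\xi=0$ and $|h-1|\leq C\omega\xi$,
\begin{equation}
\dot K=-2i\omega\dot r_++\int_0^\infty\left[f'\dot h+\dot f'(h-1)\right]\dd\xi=O(\omega).
\end{equation}
Equation~\eqref{eq:eps} gives $|K|\geq1/2$ for uniformly small $\omega$. Hence $\partial_\ell\ln\Gamma=2\dot r_+/r_++O(\omega)$.

Finally, the series $\mathcal N_\infty/\Gamma$ in Eq.~\eqref{eq:negativity} and its first derivatives converge uniformly near $(\Gamma,N,q)=(0,0,1)$, where its value is $1/2$. The derivatives $\dot\Gamma$, $\dot N$, and $\dot q$ are all $O(\omega)$. Thus $\partial_\ell\ln(\mathcal N_\infty/\Gamma)=O(\omega)$, which proves Eq.~\eqref{eq:derivative}.

\end{document}
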